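\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}

\newcommand{\FDR}{\textup{\mbox{FDR}}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}

\title{When conservative estimation of the false discovery rate implies its control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many multiple testing procedures estimate the number of false discoveries at each threshold and then choose a threshold whose estimated false discovery rate (FDR) is at most $\alpha$. We study when conservativeness at fixed thresholds is enough for FDR control in finite samples. The tests are independent, and the estimator is any sum of nonnegative, nondecreasing contributions from observations outside the rejection region. Its tuning parameter may be a stopping time. If no observation can contribute more than $\alpha$, the step-down rule controls the FDR after a correction of at most one rank. The bound $\alpha$ is sharp. Under any larger bound there is an estimator for which no valid procedure contains the step-down rejections, even with a correction of $o(\sqrt{k})$ at rank $k$. For the step-up rule this happens under every positive bound. For estimators that also use the rejection region, we obtain an FDR bound free of the number of tests. As an application, we construct a Storey-type procedure with finite sample FDR control for heterogeneous discrete $p$-values. It uniformly improves the dynamic adaptive procedures of MacDonald, Liang and Janssen, and solves a problem they left open.
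\end{abstract}

\setlength\parindent{0pt}
\setlength{\parskip}{\baselineskip}

\section{Introduction}

Studies in genomics, imaging and drug safety often handle thousands of tests by estimating the false discovery rate (FDR) of each candidate rejection region and keeping a region whose estimate is acceptable. The estimate is usually easy to justify when the region is fixed in advance. The region that is reported depends on the data, however, and FDR control has had to be proved separately for each form of estimator. In this paper we give one proof for a broad class of estimators and find the exact point at which such a result ceases to hold. We begin with the background.

Let $p_1,\ldots,p_m$ be the $p$-values of null hypotheses $H_1,\ldots,H_m$, with ordered values $p_{(1)}\le\cdots\le p_{(m)}$. Let $\mathcal{H}_0$ index the true nulls, put $\pi_0=|\mathcal{H}_0|/m$, and write
\[
V(t)=\#\{i\in\mathcal{H}_0: p_i\le t\},\qquad R(t)=\#\{i:p_i\le t\}.
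\]
A procedure with threshold $\tau$ has $\FDR=E[V(\tau)/\{R(\tau)\vee1\}]$. Given a level $\alpha\in(0,1)$ and an estimator $\hV(t)$ of $E[V(t)]$, one examines the inequalities $\hV(p_{(k)})\le\alpha k$. The \emph{step-up} rule rejects up to the last rank at which the inequality holds. The \emph{step-down} rule rejects the ranks before the first one at which it fails.

The procedure of \citet{BH95} is the step-up rule for $\hV(t)=mt$. \citet{St02} proposed $\hV(t)=t\{m-R(\lambda)\}/(1-\lambda)$, and \citet{St04} proved FDR control after adding one to the count $m-R(\lambda)$. \citet{LN12} showed that estimation remains conservative when $\lambda$ is a stopping time. Building on \citet{HJ16}, \citet{MLJ19} proved FDR control for these \emph{dynamic adaptive} procedures. More recent refinements include \citet{Gao23}, \citet{GR26} and \citet{IWR26}. In all of this work, the quantity to be estimated is $t$ times one unknown number. A second line of work treats estimators that count observations in a mirror image of the rejection region \citep{BC15,LF18}.

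\citet{MLJ19} closed by proposing the passage from conservative estimation to control as a general guide for designing procedures. They also pointed to an important case in which control was unknown, that of heterogeneous discrete $p$-values. If $p_i$ has null distribution function $F_i$, then $E[V(t)]=\sum_{i\in\mathcal{H}_0}F_i(t)$. This is an unknown curve, whose shape depends on which hypotheses are true. \citet{Heyse11} bounded it by $\sum_{i=1}^mF_i(t)$, and the resulting step-up rule can exceed its level. \citet{DDR18} gave valid modifications, whose adaptive versions sum over the $m-k+1$ least favorable tests at rank $k$. \citet{MD23} adjusted estimators of $\pi_0$ for discreteness, for use with linear critical values. None of these procedures estimates the curve itself. Masking methods \citep{LF18,CF21} can do so, but they must be applied to randomized $p$-values.

We show that the answer to the general question depends on the largest amount that one observation can add to $\hV(t)$. If this amount is at most $\alpha$, conservative estimation gives exact control for the step-down rule (Theorem~\ref{t1}). If it may exceed $\alpha$, or if one insists on the step-up rule, then in general no valid procedure can reject as much as the estimator suggests (Theorem~\ref{t2}). Theorem~\ref{t1} needs neither uniform $p$-values nor known null distributions. It contains the theorem of \citet{MLJ19} and gives a nonrandomized solution of the discrete problem.

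Section~\ref{s2} states the results, and Section~\ref{s3} applies them. Section~\ref{s4} discusses their limitations. The proofs are in Appendix~\ref{app}.

\section{Additive estimators}\label{s2}

Each hypothesis $H_i$ has an observation $X_i$, in an arbitrary space, and a \emph{score} $p_i=p_i(X_i)\in[0,1]$. Small scores are evidence against the null, but they need not be valid $p$-values. We work in the \emph{null independence model}: for each $i\in\mathcal{H}_0$, $X_i$ is independent of $X_{-i}=(X_j)_{j\ne i}$. The false null observations may depend on each other arbitrarily. We fix $\kappa\in(0,1)$ and reject only scores in $[0,\kappa]$.

For each tuning parameter $\lambda\in[\kappa,1)$ under consideration, the estimator has the form
\[
\hV(t)=\sum_{i=1}^m g_i(t),\qquad g_i(t)=g_i^{\lambda}(t,X_i),\qquad 0\le t\le\kappa .
\]
We call $g_i(t)$ the \emph{charge} of observation $i$. All functions are jointly measurable, and for each fixed $\lambda$ we assume the following.
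\begin{enumerate}[label=(C\arabic*)]
\item $g_i(t)$ is nondecreasing in $t$, and $0\le g_i(t)\le c(t)$ for a known, nonrandom, nondecreasing function $c=c^\lambda$.
\item $P(p_i\le t)\le E[g_i(t)]$ for every $i\in\mathcal{H}_0$ and $t\le\kappa$.
\item $g_i\equiv0$ when $p_i\le\lambda$.
\end{enumerate}
Condition (C3) is the separation of the rejection and estimation regions used by \citet{HJ16} and \citet{MLJ19}. Condition (C2) gives $E[\hV(t)]\ge E[V(t)]$. Under (C3) it is also necessary for this inequality, if the model allows all other hypotheses to be false with scores in $[0,\kappa]$. Storey's estimator has $g_i(t)=t\ind\{p_i>\lambda\}/(1-\lambda)$.

\subsection{FDR control}\label{s21}

Let $N(t)=\#\{i:g_i(t)>0\}$, and define the corrected estimator
\begin{equation}\label{vstar}
\hV^*(t)=c(t)+\sum_{i:\,g_i(t)>0}\max\{g_i(t),\,c(t)-\alpha\}.
\end{equation}
When $c(t)\le\alpha$, this is simply $\hV(t)+c(t)$. Let $u_n(t)$ be a nonrandom upper bound for the sum of any $n$ of the charges, nondecreasing in $n$ and $t$. The choice $u_n(t)=nc(t)$ is always available, and $u_n\equiv\infty$ is allowed. The \emph{up-down procedure} has two steps.
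\begin{enumerate}
\item Let $k_0$ be the largest $k\le R(\kappa)$ with $u_{N(p_{(k)})+1}(p_{(k)})\le\alpha k$, or $0$ if there is none. Reject the $k_0$ smallest scores.
\item For $k=k_0+1,\ldots,R(\kappa)$, continue to reject $p_{(k)}$ as long as $\hV^*(p_{(k)})\le\alpha k$.
\end{enumerate}
The first step uses a crude estimator in the step-up direction, to guard against an early stop. The second uses the actual charges.

The data may select $\lambda$. We call $\lambda=\lambda(x)\in[\kappa,1)$ a \emph{stopping rule} if $\lambda(x')=\lambda(x)$ whenever the data sets $x$ and $x'$ have the same $R(\kappa)$ and the same indexed observations with scores in $(\kappa,\lambda(x)]$. Constants are stopping rules. So are all the stopping times of \citet{MLJ19}, including the right-boundary rule of \citet{LN12}.

\begin{thm}\label{t1}
Under the null independence model and (C1)--(C3), the up-down procedure with any stopping rule $\lambda$ has $\FDR\le\alpha$. In particular, if $c(\kappa)\le\alpha$, the step-down rule for the inequalities
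\[
\hV(p_{(k)})+c(p_{(k)})\le\alpha k,\qquad k\le R(\kappa),
\]
has $\FDR\le\alpha$.
\end{thm}

The second statement is the case $u_n\equiv\infty$. Its correction costs at most one rank, in the sense that the rule passes rank $k$ whenever $\hV(p_{(k)})\le\alpha(k-1)$.

The proof replaces one observation by a small score, a device used by \citet{BKY06} and \citet{BR09}. Earlier arguments of this kind show that the relevant leave-one-out thresholds coincide. See \citet{BCS20} for counting estimators, and \citet{GBS09}, \citet{RW09} and \citet{DDR18} for step-down rules with nonrandom critical values. With random and unequal charges, these thresholds can be far apart. What replaces their equality is a comparison: one more rejection raises the allowance $\alpha k$ by $\alpha$, which pays for the difference between any two terms of the sum in (\ref{vstar}). Thus, once any charged hypothesis is moved to a position where it is rejected, the procedure runs past the thresholds of all the others.

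\subsection{Sharpness}\label{s22}

One might hope to use the step-up direction, or to allow larger charges, at the price of a larger correction or a more elaborate procedure. To examine this, consider the inequalities
\begin{equation}\label{plug}
\hV(p_{(k)})+\psi(k)\,c(p_{(k)})\le\alpha k,\qquad k\le R(\kappa).
\end{equation}

\begin{thm}\label{t2}
Let $\psi(k)\ge0$ satisfy $\psi(k)=o(\sqrt{k})$. Take either
\begin{enumerate}[label=(\alph*)]
\item the step-up rule for (\ref{plug}) and any $c_0>0$, or
\item the step-down rule for (\ref{plug}) and any $c_0>\alpha$.
\end{enumerate}
For arbitrarily large $m$, there are a null distribution, an alternative distribution, and charges satisfying (C1)--(C3) with $\lambda=\kappa$, $c(\kappa)\le c_0$ and equality in (C2), with the following property. Every procedure, randomized or not, that always rejects at least the hypotheses rejected by the rule has $\FDR>\alpha$ for some configuration of independent true and false nulls.
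\end{thm}

Theorems~\ref{t1} and~\ref{t2} together give a characterization. The corrected step-down rejections are contained in those of a valid procedure, for every estimator satisfying (C1)--(C3) with $c(\kappa)\le c_0$, \emph{if and only if} $c_0\le\alpha$. In particular, the constant $\alpha$ in (\ref{vstar}) cannot be increased.

The failure is a selection effect. When the shape of $\hV$ is random, the rule tends to move to a larger threshold on those samples where $\hV$ underestimates more at that threshold. A step-down rule also has a bias in the safe direction, because a shortage of small null scores makes it stop. In the proof, the net bias has the sign of $b-\beta b^2-\alpha$, where $b$ is the size of the large charges and $\beta$ measures their frequency. The excess FDR is of order $k^{-1/2}$ when about $k$ hypotheses are rejected.

\subsection{Estimators without an estimation region}\label{s23}

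Some estimators, such as those of \citet{PC06} and \citet{Wang22}, also charge observations that can be rejected. The next result dispenses with (C3).

\begin{thm}\label{t3}
Under the null independence model, suppose that a fixed family of charges satisfies (C1) and (C2) with a constant bound $c\in(0,\alpha]$. Then the step-down rule for
\[
c+\sum_{i:\,p_i\ge p_{(k)}}g_i(p_{(k)})\le\alpha k,\qquad k\le R(\kappa),
\]
has
\[
\FDR\le\frac{\alpha+c\,\{3+2\log(1+\alpha/c)\}}{1-c}.
\]
\end{thm}

This rule rejects at least as much as the step-down rule based on $\hV+c$. The bound does not involve $m$ and tends to $\alpha$ as $c\to0$. For small charges, exact control therefore follows from a small reduction of the nominal level. We do not claim that this bound is sharp.

\section{Applications}\label{s3}

\subsection{Counting estimators}

Suppose that each $g_i(t)$ equals $0$ or $c(t)$, and take $u_n=nc$. Then $\hV^*=c(N+1)=\hV+c$, and the second step adds nothing. For such estimators, Theorem~\ref{t1} validates the corrected \emph{step-up} rule, whatever the size of $c$. Storey's charges give Theorem~1 of \citet{MLJ19}. The charges $\ind\{p_i\ge1-t\}$, with $\lambda=\kappa<1/2$, give the mirror procedure derived from \citet{BC15}.

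Any estimator satisfying (C1)--(C3) can be made a counting estimator by randomization. With $c_0=c(\kappa)$ and independent uniform variables $\xi_i$, replace $g_i(t)$ by $c_0\ind\{g_i(t)>c_0\xi_i\}$. Given the data, the new estimator has mean $\hV(t)$ and variance at most $c_0\hV(t)$. The step-up direction is thus always available in exchange for noise of order $\sqrt{k}$, the scale that appears in Theorem~\ref{t2}.

\subsection{Heterogeneous discrete $p$-values}\label{s32}

Suppose that $P(p_i\le t)\le F_i(t)$ under $H_i$, for known distribution functions with $F_i(t)<1$ when $t<1$. For Fisher's exact tests we condition on the table margins.

It is not valid to multiply Heyse's estimator by an estimate of $\pi_0$, or even by $\pi_0$ itself. Take $n$ true nulls with uniform $p$-values, together with $Jn$ coarse tests supported on $\{1/2,1\}$, and let $\kappa<1/2$. If the coarse nulls are all false, then $\pi_0\sum_iF_i(t)=nt/(J+1)$ on $[0,\kappa]$. The resulting rule makes a rejection whenever $p_{(1)}\le\alpha(J+1)/n\le\kappa$, and all its rejections are false. For large $n$ its FDR is at least $1-e^{-\alpha(J+1)}$.

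Instead we estimate $\sum_{i\in\mathcal{H}_0}F_i(t)$ directly, by
\begin{equation}\label{disc}
\hV(t)=\sum_{i=1}^m w_i(t)\ind\{p_i>\lambda\},\qquad w_i(t)=\frac{F_i(t)}{1-F_i(\lambda)}.
\end{equation}
This resembles the weighted Storey estimator of \citet{Ramdas19}, except that the relative weights now change with $t$. Let $c(t)=\max_iw_i(t)$, and let $u_n(t)$ be the sum of the $n$ largest $w_i(t)$.

\begin{cor}\label{c1}
Under the null independence model, the up-down procedure based on (\ref{disc}) has $\FDR\le\alpha$ for every stopping rule $\lambda$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $F_i(t)\le t$ for all $i$ and $t$, it rejects every hypothesis rejected by the dynamic adaptive procedure of \citet{MLJ19} with the same $\kappa$ and $\lambda$.
\item If $\lambda=\kappa$ is the largest critical value of the adaptive step-up procedure of \citet{DDR18}, it rejects every hypothesis rejected by that procedure, except possibly when all $m$ $p$-values are at most $\kappa$.
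\end{enumerate}
\end{cor}

Indeed, (C2) holds because $P(p_i>\lambda)\ge1-F_i(\lambda)$. Part (i) follows from $u_{N(t)+1}(t)\le\{m-R(\lambda)+1\}t/(1-\lambda)$. For (ii), the procedure of \citet{DDR18} passes rank $k<m$ when $p_{(k)}\le\kappa$ and $u_{m-k+1}(p_{(k)})\le\alpha k$. In that case $N(p_{(k)})\le m-k$, so $k_0\ge k$.

These comparisons use only the first step. The second step gives access to (\ref{disc}) itself, with a correction of at most one rank wherever $c(t)\le\alpha$. For valid $p$-values this covers all $t\le\alpha(1-\lambda)$. If $\lambda$ is fixed and the $F_i$ are the exact null distributions, then
\begin{equation}\label{bias}
E[\hV(t)]=\sum_{i\in\mathcal{H}_0}F_i(t)+\sum_{i\notin\mathcal{H}_0}F_i(t)\,\frac{P(p_i>\lambda)}{1-F_i(\lambda)}.
\end{equation}
This is at most Heyse's bound when each false null $p$-value is stochastically smaller than under its null. It equals the oracle value $E[V(t)]$ when false null $p$-values do not exceed $\lambda$.

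The gain can be arbitrarily large. In the example above, take $J\ge1$ and $\lambda=1/2$, and now let all the coarse nulls be true. Let a fraction $\eta$ of the $n$ continuous nulls be true, with the false null $p$-values below $1/2$. Then $E[\hV(t)]=\eta nt$ on $[0,\kappa]$. The bounds used by \citet{DDR18} are at least $nt$ at every attainable rank, and so is the bound $m\pi_0t$ of the oracle linear step-up procedure.

The FDR statement of Corollary~\ref{c1} does not require $F_i(t)\le t$. It therefore covers mid-$p$-values, and also scores obtained from a common test statistic whose permutation distribution differs between tests.

\section{Discussion and conclusions}\label{s4}

\subsection{Identifiability}

Our results concern the cost of choosing the threshold from the data. They do not remove the bias of the estimator, such as the second sum in (\ref{bias}). Some bias of this kind is unavoidable when an alternative distribution has the null distribution as a mixture component \citep{GW04}. Theorem~\ref{t1} does separate the two tasks: charges can be designed to reduce the bias, and only (C1)--(C3) then need to be checked.

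\subsection{Dependence}

The proof of Theorem~\ref{t1} uses independence only to apply (C2) conditionally on $X_{-i}$. The theorem thus holds under any dependence for which (C2) is satisfied by the conditional law of $X_i$ given $X_{-i}$. This condition is restrictive, and we make no claim for general block or autoregressive dependence. When conditional null distributions are known, the calibration method of \citet{FL22} is an alternative.

\subsection{Conclusions}

For additive estimators with an estimation region, conservativeness at each fixed threshold implies finite sample FDR control, provided that we step down, add the largest possible charge, and allow no charge above $\alpha$. Neither the direction nor the bound $\alpha$ can be relaxed over this class. The familiar step-up theorems rely on the special shape of their estimators. Our power comparisons are analytical, and a numerical study on discrete data remains to be done. It is also open whether the excess over $\alpha$ in Theorem~\ref{t3} can be removed by a correction of a bounded number of ranks.

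\appendix

\section{Proofs}\label{app}

\subsection{Lemmas for Theorem 1}

Write $R(q-)$ for the number of scores strictly below $q$. Say that a score $q\le\kappa$ passes the \emph{up test} if $u_{N(q)+1}(q)\le\alpha R(q)$, and the \emph{down test} if $\hV^*(q)\le\alpha\{R(q-)+1\}$. Neither step of the procedure separates tied scores, so it has the following description.
\begin{quote}
(R) A score $q\le\kappa$ is rejected if and only if some score in $[q,\kappa]$ passes the up test, or $q$ passes the down test and all smaller scores are rejected.
\end{quote}
Let $\tau_0$ be the largest score passing the up test, with $\tau_0=-1$ if there is none. Subscripts indicate the data set on which a quantity is computed.

\begin{lem}\label{l1}
Let $y$ and $z$ be data sets analyzed with the same $\lambda$. Suppose that their scores in $[0,\kappa]$ consist of a common list and one extra score, equal to $s$ in $y$ and to $t\ge s$ in $z$. Suppose also that
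\begin{equation}\label{comp}
N_y(q)\le N_z(q),\qquad \hV^*_y(q)\le\hV^*_z(q)+\alpha,\qquad s\le q\le\kappa .
\end{equation}
If the extra score is rejected in both data sets, then every score of $y$ that is at most $t\vee\tau_0(z)$ is rejected in $y$.
\end{lem}

\begin{proof}
Put $v=\tau_0(z)$. We first show that the scores of $y$ up to $s\vee v$ are rejected. This is clear if $v\le s$. Otherwise let $q$ be the largest score of $y$ not exceeding $v$. Then $R_y(q)=R_y(v)\ge R_z(v)$ and $N_y(q)\le N_y(v)\le N_z(v)$. Since $u$ is nondecreasing in both arguments, $q$ passes the up test in $y$.

Now let $q$ be a score of $y$ with $s\vee v<q\le t$. It belongs to the common list. In $z$ it is rejected and exceeds $\tau_0(z)$, so it passes the down test there. Because $s<q\le t$, we have $R_y(q-)=R_z(q-)+1$, and hence
\[
\hV^*_y(q)\le\hV^*_z(q)+\alpha\le\alpha\{R_z(q-)+2\}=\alpha\{R_y(q-)+1\}.
\]
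Thus all such scores pass the down test in $y$, and (R) rejects them in turn.
\end{proof}

An index whose score can never lie in $[0,\kappa]$ is never rejected. For any other index $i$, let $\lambda_i$ be the value of the stopping rule after $x_i$ is replaced by an observation with score in $[0,\kappa]$. By the definition of a stopping rule, $\lambda_i$ depends only on $x_{-i}$. For $t\le\kappa$, let $x^{i,t}$ be the data set in which observation $i$ is given score $t$ and charge zero, analyzed with $\lambda_i$. Define
\[
A_i=\{t\in[0,\kappa]: H_i\text{ is rejected in }x^{i,t}\}.
\]
This set depends only on $x_{-i}$. By (C3), $H_i$ is rejected in $x$ exactly when $p_i\in A_i$.

\begin{lem}\label{l2}
The number of rejections in $x^{i,t}$ has the same value $r_i$ for all $t\in A_i$.
\end{lem}

\begin{proof}
Let $s\le t$ be in $A_i$. The data sets $x^{i,s}$ and $x^{i,t}$ have the same $N$ and $\hV^*$, so by Lemma~\ref{l1} all scores up to $t$ are rejected in both. Above $t$ they have the same scores and the same outcomes of both tests. By (R), they reject the same hypotheses.
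\end{proof}

\begin{lem}\label{l3}
For any data set $x$, any set $J$ of indices, and any choice of $t_j\in A_j$ for $j\in J$,
\[
\sum_{j\in J}\frac{g_j^{\lambda_j}(t_j,x_j)}{r_j}\le\alpha .
\]
\end{lem}

\begin{proof}
We may assume that $J$ is nonempty and that every term is positive. Then $p_j>\lambda_j\ge\kappa$ for $j\in J$, by (C3). Let $i,j\in J$ with $\lambda_i\le\lambda_j$. The data sets defining $\lambda_i$ and $\lambda_j$ both have $R_x(\kappa)+1$ scores in $[0,\kappa]$. They have the same observations with scores in $(\kappa,\lambda_i]$, since $p_i$ and $p_j$ both exceed $\lambda_i$. Hence $\lambda_i=\lambda_j$. Below, $g_j$, $N$, $\hV$, $\hV^*$ and $R$ are computed on $x$ with this common value of $\lambda$.

Choose $i\in J$ with the largest $t_i$, and put $z=x^{i,t_i}$ and $a=t_i\vee\tau_0(z)$. Fix $j\in J$ and put $y=x^{j,t_j}$. For $q\ge t_j$ we have $g_j(q)>0$. Therefore $N_y(q)=N(q)-1\le N_z(q)$. Each term of the sum in (\ref{vstar}) lies between $c(q)-\alpha$ and $c(q)$, so
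\[
\hV^*_y(q)\le\hV^*(q)-c(q)+\alpha\le\hV^*_z(q)+\alpha .
\]
Thus (\ref{comp}) holds, the common list being the scores of $x$ in $[0,\kappa]$. Lemma~\ref{l1} gives
\begin{equation}\label{den}
r_j\ge R(a)+1,\qquad j\in J.
\end{equation}

We next show that
\begin{equation}\label{num}
\hV(a)\le\alpha\{R(a)+1\}.
\end{equation}
If $a=\tau_0(z)$, then $a$ passes the up test in $z$. Since $a\ge t_i$, we have $N_z(a)+1=N(a)$ and $R_z(a)=R(a)+1$, so $\hV(a)\le u_{N(a)}(a)\le\alpha\{R(a)+1\}$. Otherwise $a=t_i>\tau_0(z)$, and $a$ passes the down test in $z$. As $g_i(a)\le c(a)$, we get $\hV(a)\le\hV^*_z(a)\le\alpha\{R(a-)+1\}$.

Finally, $\sum_{j\in J}g_j(t_j)\le\hV(a)$ by (C1). The lemma follows from (\ref{den}) and (\ref{num}).
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}
The set $A_i$ need not have a largest element, so we approximate one. For each $i\in\mathcal{H}_0$, draw $n$ copies of $p_i$ from its conditional law given $X_{-i}$, independently given the data. Let $T_i$ be the largest copy lying in $A_i$. If there is none, put $T_i=-1$ and read the ratios involving $T_i$ below as zero. Given $X_{-i}$, the variable $p_i$ and its copies are exchangeable, so $P(p_i\in A_i,\ p_i>T_i)\le1/(n+1)$. By Lemma~\ref{l2},
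\[
\FDR=\sum_{i\in\mathcal{H}_0}E\bigg[\frac{\ind\{p_i\in A_i\}}{r_i}\bigg]
\le\sum_{i\in\mathcal{H}_0}E\bigg[\frac{\ind\{p_i\le T_i\}}{r_i}\bigg]+\frac{m}{n+1}.
\]
Conditioning on $X_{-i}$ and the copies of $p_i$ fixes $(T_i,r_i,\lambda_i)$ and leaves the law of $X_i$ unchanged. Hence (C2) and Lemma~\ref{l3} give
\[
\FDR\le E\bigg[\sum_{i\in\mathcal{H}_0}\frac{g_i^{\lambda_i}(T_i,X_i)}{r_i}\bigg]+\frac{m}{n+1}\le\alpha+\frac{m}{n+1}.
\]
Let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem 2}

\begin{proof}
\emph{Step 1: the model.} Choose $b\in(0,c_0)$ and $\beta>0$ with $\beta b<1$. In case (b), require also that $b-\beta b^2>\alpha$, which is possible because $c_0>\alpha$. Choose $\delta\in(0,1/2]$ with $b+2\delta/\beta\le c_0$. In case (b), Step 3 will require $\delta$ to be small. An increasing transformation of the scores changes nothing, so we let them range over $[0,3]$ and take $\lambda=\kappa=1+2\delta$. Put
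\[
c(t)=b\,(t\wedge1)+(t-1)_+/\beta,\qquad \nu=\frac{1-\alpha}{\alpha},\qquad \epsilon=n^{-1/10}.
\]
Then $c(\kappa)\le c_0$, and $t-\beta c(t)=(1-\beta b)(t\wedge1)$ is nondecreasing.

Generate $m=n^2$ hypotheses independently from the following table, in which $\omega_n=1-O(1/n)$ is the remaining probability. An observation consists of its score and its charge function.
\begin{center}
\begin{tabular}{llll}
\hline
Null & Probability & Score & Charge\\
\hline
true & $\kappa/n$ & uniform on $(0,\kappa)$ & $0$\\
true & $\beta/n$ & $3$ & $c(t)$\\
true & $\omega_n$ & $3$ & $\{t-\beta c(t)\}/(n\omega_n)$\\
false & $\epsilon\nu/n$ & $0$ & $0$\\
false & $(1-\epsilon)\nu/n$ & uniform on $(0,1)$ & $0$\\
false & $\delta\nu/n$ & uniform on $(1,1+\delta)$ & $0$\\
\hline
\end{tabular}
\end{center}
For large $n$, (C1) and (C3) hold. Also $P(i\in\mathcal{H}_0,\,p_i\le t)=t/n=E[g_i(t)\ind\{i\in\mathcal{H}_0\}]$, so (C2) holds with equality. The FDR in this model is an average over configurations of independent true and false nulls. It suffices to show that this average exceeds $\alpha$.

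Given the data, $H_i$ is true with probability $\ell(p_i)$. Here $\ell(0)=0$, $\ell=\alpha_n$ on $(0,1]$, $\ell=\alpha$ on $(1,1+\delta]$, and $\ell=1$ beyond $1+\delta$, where $\alpha_n=\{1+(1-\epsilon)\nu\}^{-1}$ satisfies $0\le\alpha_n-\alpha=O(\epsilon)$. The conditional expectation of the false discovery proportion of a rejection set is the average of $\ell$ over that set.

\emph{Step 2: the FDR of the rule.} On $[0,\kappa]$ put $D=\alpha R-\hV$ and $\bar R=R-ER$. Since $E[\hV(t)]=nt$,
\[
\mu_n(t):=E[D(t)]=n(1-\alpha)\{\epsilon(1-t)_+-(t-1-\delta)_+\}.
\]
If $N_1$ counts the observations from the second row, then $\hV(t)-nt=c(t)(N_1-\beta n)$ up to an error whose supremum has $L^2$ norm $O(n^{-1/2})$. Let $\Delta_n=\sup_t|\bar R(t)|+\sup_t|\hV(t)-nt|$. Doob's inequality, applied to the martingale $\bar R(t)/\{1-ER(t)/m\}$, gives $E\Delta_n^2=O(n)$.

By Donsker's theorem and the multinomial central limit theorem, $\alpha\bar R/\sqrt n$ and $(N_1-\beta n)/\sqrt{\beta n}$ converge jointly to a continuous centered Gaussian process $M$ and an independent standard normal variable $Z$. On $[0,1+\delta]$ we have $ER(t)/n\to t/\alpha$, so there $M$ is a Brownian motion with variance $\alpha t$. By Skorokhod's representation, we may assume that the convergence is uniform and almost sure. In particular,
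\[
(D-\mu_n)/\sqrt n\to U,\qquad U(t)=M(t)-\sqrt\beta\,c(t)Z .
\]

Let $\mathcal{E}_n$ be the event that $\Delta_n\le n^{4/5}$ and every subinterval of $[0,\kappa]$ of length $n^{-3/4}$ contains a score. Chebyshev's inequality and a union bound give $P(\mathcal{E}_n^c)=o(n^{-1/2})$. Scores equal to zero always satisfy (\ref{plug}). The scores in $(0,\kappa]$ are almost surely distinct, and such a score $q$ satisfies (\ref{plug}) exactly when $D(q)\ge\psi(R(q))c(q)$. On $\mathcal{E}_n$ the right side is $o(\sqrt n)$ uniformly. Thus, on $\mathcal{E}_n$ and for large $n$, all scores up to $1/2$ pass and all scores from $1+3\delta/2$ on fail.

Let the rule make $k$ rejections, and put $\tau_n=p_{(k)}$. On $\mathcal{E}_n$ we have $k\ge n/3$, rank $k$ passes, and rank $k+1$ fails. Moreover, $p_{(k+1)}-p_{(k)}=O(n^{-3/4})$ and $\hV$ has Lipschitz constant $O(n)$. Therefore
\begin{equation}\label{over}
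0\le D(\tau_n)\le o(\sqrt n)\quad\text{uniformly on }\mathcal{E}_n .
\end{equation}

In case (a), let $\tau$ be the supremum of the $t\in[1,1+\delta]$ with $U(t)>0$, or $1$ if there is none. In case (b), let $\tau$ be the infimum of the $t\in[1,1+\delta]$ with $U(t)<0$, or $1+\delta$ if there is none. The function $\mu_n/\sqrt n$ is nonincreasing and vanishes on $[1,1+\delta]$. It tends to $+\infty$ to the left of this interval and to $-\infty$ to the right. Given $Z$, the process $U$ is a Brownian motion with drift on the interval. Almost surely it is nonzero at both ends, and it takes both signs in every neighborhood of its first and last zeros there. Since the scores become dense, it follows that $\tau_n\to\tau$, and so $k/n\to\tau/\alpha$, in probability.

Put $Q_n(t)=\sum_{i:p_i\le t}\{\ell(p_i)-\alpha\}$, which has mean $-\mu_n(t)$. On $\mathcal{E}_n$, the conditional expected false discovery proportion of the rule is $\phi_n=\alpha+Q_n(\tau_n)/k$. From the form of $\ell$,
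\begin{multline}\label{qn}
Q_n(t)+\mu_n(t)=-\alpha_n\bar R(0)+(\alpha_n-\alpha)\bar R(t\wedge1)\\
+(1-\alpha)\{\bar R(t)-\bar R(1+\delta)\}\ind\{t>1+\delta\}.
\end{multline}
The first two terms together are bounded in absolute value by $\Gamma_n=|\bar R(0)|+(\alpha_n-\alpha)\Delta_n$, and $E\Gamma_n^2=O(\epsilon n)=o(n)$. At $t=\tau_n$ the third term is $o_P(\sqrt n)$, because $\tau\le1+\delta$. Now write
\[
Q_n(\tau_n)=(Q_n+\mu_n)(\tau_n)+(D-\mu_n)(\tau_n)-D(\tau_n).
\]
By (\ref{over}), $Q_n(\tau_n)/\sqrt n\to U(\tau)$ in probability, and $|Q_n(\tau_n)|\le5\Delta_n+o(\sqrt n)$ on $\mathcal{E}_n$. Hence $\sqrt n(\phi_n-\alpha)\ind_{\mathcal{E}_n}$ is bounded in $L^2$, and
\begin{equation}\label{lim}
\sqrt n\,\{E[\phi_n\ind_{\mathcal{E}_n}]-\alpha\}\to\alpha\,E[U(\tau)/\tau].
\end{equation}

\emph{Step 3: the limit is positive.} For $t>1$, the derivative of $c(t)/t$ is $(\beta^{-1}-b)/t^2>0$.

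In case (a), given $Z$, the process $M(t)/t$ is a reverse martingale and $\tau$ is a reverse stopping time. So $E[M(\tau)/\tau]=0$, and $E[U(\tau)/\tau]=-\sqrt\beta\,E[Zc(\tau)/\tau]$. For each path of $M$, $\tau$ is a nonincreasing function of $Z$. It equals $1+\delta$ for very negative $Z$ and $1$ for large $Z$. Hence $E[Zc(\tau)/\tau\mid M]<0$, as required.

In case (b), integration by parts and optional stopping give
\[
E[U(\tau)/\tau]=-E\int_1^\tau\frac{M(s)+\sqrt\beta\,(\beta^{-1}-b)Z}{s^2}\,ds .
\]
Let $\delta\downarrow0$, using the same Brownian motion for all $\delta$. If $U(1)<0$, then $\tau=1$. If $U(1)>0$, then eventually $\tau=1+\delta$. By dominated convergence,
\begin{align*}
\frac{E[U(\tau)/\tau]}{\delta}&\to-E\Big[\{M(1)+\sqrt\beta\,(\beta^{-1}-b)Z\}\ind\{U(1)>0\}\Big]\\
&=\frac{b-\beta b^2-\alpha}{\sqrt{2\pi(\alpha+\beta b^2)}}>0 .
\end{align*}
Here we used $E[Y\ind\{W>0\}]=\mathrm{Cov}(Y,W)/\sqrt{2\pi\mathrm{Var}(W)}$ for centered jointly normal variables. We fix $\delta$ so small that $E[U(\tau)/\tau]>0$.

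\emph{Step 4: further rejections do not help.} Consider any rejection set containing that of the rule, on the event $\mathcal{E}_n$. If $\tau_n>1+\delta$, every additional hypothesis has $\ell=1$, so the average of $\ell$ is at least $\phi_n$. If $\tau_n\le1+\delta$, every additional hypothesis has $\ell\ge\alpha$, so the average is at least $\phi_n\wedge\alpha=\phi_n-Q_n(\tau_n)_+/k$. In this case $\mu_n(\tau_n)\ge0$, and (\ref{qn}) gives $Q_n(\tau_n)\le\Gamma_n$. Every procedure containing the rule therefore has
\[
\FDR\ge E[\phi_n\ind_{\mathcal{E}_n}]-3E[\Gamma_n]/n=E[\phi_n\ind_{\mathcal{E}_n}]-o(n^{-1/2}).
\]
This bound does not depend on the procedure. By (\ref{lim}), it exceeds $\alpha$ for all large $n$.
\end{proof}

\subsection{Proof of Theorem 3}

\begin{proof}
Put $G(t)=\sum_ig_i(t)\ind\{p_i\ge t\}$. The test at a score $q$ is $G(q)+c\le\alpha\{R(q-)+1\}$. Let $G_{-i}$ and $R_{-i}$ omit observation $i$, and call $t\in[0,\kappa]$ \emph{$i$-good} if
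\[
G_{-i}(t)+c\le\alpha\{R_{-i}(t-)+1\}.
\]
Let $I_i$ be the interval of those $t$ for which all of $[0,t]$ is $i$-good. Let $r_i-1$ be the number of rejections that the step-down rule makes among the other scores, when it uses the tests $G_{-i}(q)+c\le\alpha\{R_{-i}(q-)+2\}$. Both $I_i$ and $r_i$ depend only on $X_{-i}$.

Suppose that $H_i$ is rejected. For $t\le p_i$, let $q$ be the smallest score with $q\ge t$. It passes its test, $G(t)\le G(q)$, and $R_{-i}(t-)=R(q-)$. So $t$ is $i$-good, and hence $p_i\in I_i$. Above $p_i$ the actual tests are those defining $r_i$, so there are at least $r_i$ rejections.

For $i\in\mathcal{H}_0$, (C1) and (C2) imply $(1-c)P(p_i\le t)\le E[g_i(t)\ind\{p_i>t\}]$. Condition on $X_{-i}$ and apply this at the right end of $I_i$, passing to the limit if that end is open. With $e_i=\sup_{t\in I_i}g_i(t)$ and $C=\{i:I_i\ne\emptyset,\ p_i\notin I_i\}$, we obtain
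\begin{equation}\label{three}
(1-c)\,\FDR\le E\bigg[\sum_{i\in C}\frac{e_i}{r_i}\bigg].
\end{equation}

We bound the sum for each data set with $C\ne\emptyset$. Let $I$ be the largest of the nested intervals $I_i$, $i\in C$. Since the charges are at most $c$,
\begin{equation}\label{star}
G(t)\le\alpha\{R(t-)+1\},\qquad t\in I.
\end{equation}
As $c\le\alpha$, every score $q\in I$ with $q\le p_j$ passes the test defining $r_j$. Let $K$ be the number of scores in $I$. The indices $j\in C$ with $p_j\notin I$ then have $r_j\ge K+1$. By (\ref{star}) and monotonicity, their $e_j$ sum to at most $\alpha(K+1)$. They contribute at most $\alpha$ to the sum in (\ref{three}).

The remaining $j\in C$ have $p_j\in I\setminus I_j$. Relabel them $1,\ldots,J$ in decreasing order of $I_j$, and in decreasing order of $e_j$ among equal intervals. Assume $J\ge1$, since otherwise we are done. Let $y_j-1$ be the number of scores in $I_j$, so that $y_j$ is nonincreasing. Let $\rho_j$ be the rank of $p_j$ among all scores, with ties broken arbitrarily. The $\rho_j$ are distinct, and $r_j\ge R(p_j)\ge\rho_j\ge y_j$. We claim that
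\begin{equation}\label{order}
j\,e_j\le\alpha y_j .
\end{equation}
Let $\sigma=\sup I_j$. If $\sigma\notin I_j$, take $s=\sigma$. Otherwise take a point $s>\sigma$ that is not $j$-good and is sufficiently close to $\sigma$. In either case $s$ is not $j$-good, it belongs to $I$ and to every $I_i$ strictly containing $I_j$, and the scores below $s$ are exactly those in $I_j$. In particular, $p_i\ge s$ for all $i\le j$. If $i\le j$ and $I_i=I_j$, then $g_i(s)\ge e_i\ge e_j$. If $I_i$ is strictly larger, then $s$ is $i$-good but not $j$-good, which forces $g_i(s)>g_j(s)\ge e_j$. Thus $je_j\le G(s)$, and (\ref{star}) gives (\ref{order}).

Put $\theta=\alpha/c\ge1$, and let $L\ge1$ be the largest $j\le J$ with $j\le\theta y_j$. The ranks $\rho_1,\ldots,\rho_L$ are distinct and at least $y_L\ge L/\theta$, so
\[
\sum_{j\le L}\frac{e_j}{r_j}\le c\sum_{k=y_L}^{y_L+L-1}\frac1k\le c\,\{1+\log(1+\theta)\}.
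\]
If $L<J$, put $y=y_{L+1}$, so that $\theta y<L+1$. For $j=L+k$ with $k\ge1$, (\ref{order}) gives $e_j/r_j\le\alpha\min(1,y/\rho_j)/\max(\theta y,k)$. By the rearrangement inequality,
\[
\sum_{j>L}\frac{e_j}{r_j}\le\alpha\sum_{k\ge1}\frac{\min(1,y/k)}{\max(\theta y,k)}
\le\alpha\int_0^\infty\frac{\min(1,y/v)}{\max(\theta y,v)}\,dv=c\,(2+\log\theta).
\]
Adding the three contributions in (\ref{three}) completes the proof.
\end{proof}

\end{document}
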